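\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\esslim}{ess\,lim}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\Lop}{\mathcal L}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\one}{\mathbf 1}

\title[Convection--diffusion with non-integrable data: a short proof]{Large-time behaviour for convection--diffusion equations with non-integrable data: a short proof}
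\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Nitti, Ignat and Quir\'os have determined the large-time behaviour of the solutions of $u_t-u_{xx}+(|u|^{q-1}u)_x=0$ whose data are bounded and satisfy $|x|^\gamma u_0(x)\to k_\pm$ as $x\to\pm\infty$. We give a short proof of their decay, convergence and far-field theorems, for all $q>1$ and $0<\gamma\le1$, for data of either sign, and in the same norms. The decay rates and the far-field estimate come from the linear maximum principle. For $\gamma<1$ the rescaled solutions form a Cauchy family in a weighted $L^1$ space, so that no subsequence has to be extracted and no limit has to be identified. For $\gamma=1$ the $N$-wave is obtained by a direct comparison argument for the primitive of the solution.
\end{abstract}

\keywords{Convection--diffusion equations, slowly decaying data, large-time behaviour, maximum principle, $N$-waves}
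\subjclass[2020]{35B40, 35K55, 35L65, 35B50}

\maketitle

\section{Introduction and main results}

This note concerns the behaviour as $t\to\infty$ of the bounded solution of
\begin{equation}\label{eq}
u_t-u_{xx}+(F(u))_x=0\quad\text{in }Q:=(0,\infty)\times\rr,\qquad u(0)=u_0,
\end{equation}
where $F(u):=|u|^{q-1}u$, $q>1$, and
\begin{equation}\label{data}
u_0\in L^\infty(\rr),\qquad \esslim_{x\to\pm\infty}|x|^\gamma u_0(x)=k_\pm\in\rr,\qquad 0<\gamma\le1 .
\end{equation}
No sign condition is imposed. The flux $-F$ is reduced to $F$ by the reflection $x\mapsto-x$.

\subsection{Precedents}
For integrable data the limit is a Gaussian if $q>2$, a source-type solution if $q=2$ \cite{EZ}, and an $N$-wave if $q<2$ \cite{EVZ,LP}. For $q=2$ and $\gamma<1$, Ghoul, Masmoudi and Pacherie \cite{GMP1,GMP2} found that convection makes the solution decay faster than the solution of the heat equation. Large self-similar solutions of the equation, also in higher dimension, are constructed in \cite{ZPKC}.

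Problem \eqref{eq}--\eqref{data} was solved in the whole range of parameters by De Nitti, Ignat and Quir\'os \cite{DIQ}, whose proof is the only one we know. It obtains the decay from rearrangements, a Nash iteration and Ole\u{\i}nik-type estimates, one of which requires a two-point maximum principle. In the convective regime it extracts a limit by compensated compactness, improves the convergence from almost every time to every time, determines the initial trace of the limit, and applies a uniqueness theorem. The far field is handled with a four-term barrier and a nonlinear comparison principle.

\subsection{Heuristics and scope of the results}
Set
\[
U_0(x):=k_{\sgn x}|x|^{-\gamma},\qquad \beta:=\frac1{1+(q-1)\gamma},\qquad \alpha:=\gamma\beta,\qquad \theta:=\max\Big\{\frac12,\beta\Big\},
\]
and note that $(q-1)\alpha=1-\beta$. Diffusion spreads the datum over a length $t^{1/2}$ and convection over a length $t^\beta$. The larger length $t^\theta$ prevails, and the two agree when $q=1+1/\gamma$. For $\gamma=1$ the mass of $u_0$ at this scale is of order $\log t$. Accordingly, we let $\ell(t):=1$ if $\gamma<1$ and $\ell(t):=\log(2+t)$ if $\gamma=1$, and we define the width $m$ and the height $h$ by
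\[
m(t):=\begin{cases}(1+t)^{1/q}\,\ell(t)^{(q-1)/q}&\text{if }\gamma=1\text{ and }q\le2,\\ (1+t)^\theta&\text{otherwise,}\end{cases}
\qquad h(t):=\frac{\ell(t)}{m(t)^{\gamma}} .
\]
In every case $m'\ge\theta m/(1+t)$, while both $1/m$ and $h^{q-1}$ are at most $Cm/(1+t)$. Hence
\begin{equation}\label{speed}
\frac1m+h^{q-1}\le C\,m' .
\end{equation}
In words, neither diffusion nor convection is much faster than the growth of $m$.

The three theorems below are due to \cite{DIQ}; our contribution is their proof. We do not revisit the separate description of the shocks of the convective profile \cite[Theorem~1.6]{DIQ}, which is not needed for them.

\subsection{Main results}
We write $G_t$ for the heat kernel and $\|\cdot\|_p$ for the norm of $L^p(\rr)$. Solutions with datum $U_0$ are understood as in Definition~\ref{def.sol}.

\begin{theorem}[{\cite[Theorem~1.1]{DIQ}}]\label{thm.main}
Assume \eqref{data} with $\gamma<1$. Then $\|u(t)\|_\infty\le C(1+t)^{-\gamma\theta}$ for $t\ge0$, and
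\[
\lim_{t\to\infty}\|u(t)-U(t)\|_{L^{1/\gamma,\infty}}=0,\qquad
\lim_{t\to\infty}t^{\theta(\gamma-\frac1p)}\|u(t)-U(t)\|_p=0
\]
for $1/\gamma<p<\infty$, and also for $p=\infty$ if $q\ge1+1/\gamma$. The limit has the form $U(t,x)=t^{-\gamma\theta}U(1,xt^{-\theta})$, and it is
\begin{enumerate}
\item[(a)] $G_t*U_0$, if $q>1+1/\gamma$;
\item[(b)] the only solution of the equation in \eqref{eq} with datum $U_0$ that satisfies
\begin{equation}\label{class}
\sup_{t>0}t^{\gamma\theta}\|U(t)\|_\infty<\infty,
\end{equation}
if $q=1+1/\gamma$;
\item[(c)] the only entropy solution of $U_t+(F(U))_x=0$ with datum $U_0$ that satisfies \eqref{class}, if $q<1+1/\gamma$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm.far}
Assume \eqref{data}. For each $\eps\in(0,1]$ there is $K_\eps$ such that
\begin{equation}\label{far}
|u(t,x)-U_0(x)|\le\frac{\eps}{|x|^\gamma}+K_\eps\,\frac{\ell(t)\,m(t)}{|x|^{\gamma+1}}\qquad\text{for all }t>0,\ x\neq0 .
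\end{equation}
\end{theorem}

Together with the decay estimate, \eqref{far} contains \cite[Theorems~1.2 and~1.5]{DIQ}. Indeed, it gives $\big||x|^\gamma u-k_\pm\big|\le\eps+K_\eps/L$ for $\pm x\ge L\,\ell(t)m(t)$, and the choice $\eps=1$ gives the global upper bounds stated there.

For $M\in\rr$, the $N$-wave of mass $M$ is
\[
U_M(t,x):=\sgn(M)\Big(\frac{x}{qt}\Big)^{\frac1{q-1}}\quad\text{for }\ 0<x<q\Big(\frac{|M|}{q-1}\Big)^{\frac{q-1}q}t^{\frac1q},
\]
extended by zero. In particular it vanishes when $M=0$.

\begin{theorem}[{\cite[Theorem~1.3]{DIQ}}]\label{thm.log}
Assume \eqref{data} with $\gamma=1$, and let $M:=\theta(k_++k_-)$. Put $\mathcal U(t):=M\log t\;G_t$ if $q>2$, and $\mathcal U(t):=U_{M\log t}(t)$ if $q\le2$. Then $\|u(t)\|_\infty\le Ch(t)$ for $t\ge0$ and, as $t\to\infty$,
\begin{align*}
\|u(t)-\mathcal U(t)\|_{L^{1,\infty}}&=o(\log t),\\
\|u(t)-\mathcal U(t)\|_p&=o\big(t^{-\frac12(1-\frac1p)}\log t\big)&&\text{if }q>2,\ 1<p\le\infty,\\
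\|u(t)-\mathcal U(t)\|_p&=o\big(t^{-\frac{p-1}{pq}}(\log t)^{\frac{p+q-1}{pq}}\big)&&\text{if }q\le2,\ 1<p<\infty .
\end{align*}
\end{theorem}

\subsection{Strategy}
We use no result of \cite{DIQ}. The only facts quoted are the classical ones on bounded solutions listed in Section~\ref{sec.prelim}.

\smallskip\noindent\emph{Decay.} We apply the maximum principle to two explicit functions of the solution and its primitive. One gives the parabolic rate and the other the hyperbolic rate, for all $q>1$. This is Bernstein's method for viscous Hamilton--Jacobi equations \cite{Lions,BL,GGK,BBL}, which was transferred to conservation laws with nonnegative integrable data in \cite{BBS}. The idea of cutting a non-integrable datum at a level $k$ is taken from \cite[Lemma~3.1]{DIQ}.

\smallskip\noindent\emph{The inner region.} The hyperbolic rate makes the maximal speed integrable at $t=0$, uniformly under rescaling. The rescaled solution operators are therefore uniformly Lipschitz in a weighted $L^1$ space, and it is enough to pass to the limit for a fixed smooth datum with compact support. This one argument covers the three regimes of Theorem~\ref{thm.main}. It gives convergence at every time, together with the existence, the initial trace and the self-similarity of the limit. The weighted estimate is of Kru\v{z}kov type \cite{Kr}; a version for bounded solutions is \cite[Lemma~A.1]{DIQ}. Combining stability with density is familiar from the theory of integrable data, see for instance \cite{Va}.

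\smallskip\noindent\emph{The far field.} As in \cite[Section~5]{DIQ}, we compare outside a moving interval with a barrier containing a multiple of $x^{-\gamma-1}$. We regard $F'(u)$ as a known coefficient, however. Then the comparison is linear and two terms suffice. The final splitting into a bounded interval and its complement follows \cite{DIQ}.

\smallskip\noindent\emph{The case $\gamma=1$.} The same stability estimate removes the tails and leaves data that concentrate at a point. Convergence to the $N$-wave from such data goes back to \cite{LP,EVZ}. We prove it directly, in place of using compactness and the uniqueness theorem of \cite{LP}.

\subsection{Organization of the paper}
After the preliminaries of Section~\ref{sec.prelim}, Sections~\ref{sec.decay}, \ref{sec.stab} and~\ref{sec.far} establish decay, stability and Theorem~\ref{thm.far}. The proof of Theorem~\ref{thm.main} is completed in Section~\ref{sec.main}. Section~\ref{sec.log} is needed only for Theorem~\ref{thm.log}.

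\section{Function spaces and well-posedness}\label{sec.prelim}

The quasi-norm of $L^{p,\infty}(\rr)$ is $\sup_{s>0}s\,|\{|f|>s\}|^{1/p}\le\|f\|_p$. We also use the space $L^1_\omega$ with norm
\[
\|f\|_\omega:=\int_\rr|f|\,\omega\,dx,\qquad \omega(x):=\frac1{1+x^2},\qquad\text{for which}\quad|\omega'|\le\omega,\quad|\omega''|\le2\omega .
\]
We put $\kappa:=\esssup(1+|x|)^\gamma|u_0(x)|$, so that $|k_\pm|\le\kappa$. Rescaling leads to the equations
\begin{equation}\label{eq.an}
v_t+a\,(F(v))_x=\nu\,v_{xx},\qquad a,\nu\in[0,1].
\end{equation}

\begin{definition}[{as in \cite[Definition~4.1]{DIQ}}]\label{def.sol}
A \emph{solution} of \eqref{eq.an} with datum $f\in L^1_\loc(\rr)$ is a function $v$, bounded in $(\tau,\infty)\times\rr$ for each $\tau>0$, such that $\esslim_{t\downarrow0}v(t)=f$ in $L^1_\loc(\rr)$ and \eqref{eq.an} holds in $\mathcal D'(Q)$. If $\nu=0$ we require an \emph{entropy solution}, that is, $\partial_t|v-c|+a\,\partial_x|F(v)-F(c)|\le0$ in $\mathcal D'(Q)$ for all $c\in\rr$.
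\end{definition}

Since $F$ is increasing, $|F(v)-F(c)|$ is the usual Kru\v{z}kov flux. The following facts are classical; see \cite{Kr}, \cite[Chapter~II]{GR} and, for parabolic regularity, \cite{LSU}.

\begin{enumerate}
\item[(P1)] For $\nu>0$ and $f\in L^\infty(\rr)$ there is a unique bounded solution. It is classical for $t>0$, belongs to $C([0,\infty);L^1_\omega)$, and satisfies
\begin{equation}\label{duhamel}
v(t)=G_{\nu t}*f-a\int_0^t(\partial_xG_{\nu(t-s)})*F(v(s))\,ds .
\end{equation}
The map $f\mapsto v(t)$ preserves order and does not increase $L^1$ distances. In particular $\|v(t)\|_\infty\le\|f\|_\infty$.
\item[(P2)] Any two solutions of \eqref{eq.an} satisfy the inequality of Kato ($\nu>0$) and Kru\v{z}kov ($\nu=0$), which is local and so involves only bounded functions:
\[
\partial_t|v-\tilde v|+a\,\partial_x|F(v)-F(\tilde v)|\le\nu\,\partial_{xx}|v-\tilde v|\quad\text{in }\mathcal D'(Q).
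\]
\item[(P3)] For $a=1$ and a fixed datum $f\in C_c^\infty(\rr)$, the bounded solutions converge as $\nu\downarrow0$ to an entropy solution with datum $f$, in $C([0,t_0];L^1_\loc(\rr))$ for every $t_0$.
\end{enumerate}

We use the maximum principle in the following form.

\begin{lemma}\label{lem.mp}
Let $\Lop=\partial_t+b(t,x)\partial_x-\nu\partial_{xx}$, with $b$ bounded and $\nu>0$. Let $z$ be continuous and bounded above in $(s,t_0]\times\rr$, with $\limsup_{(t,y)\to(s,x)}z(t,y)\le0$ for all $x$. If $\Lop z\le0$ classically wherever $z>0$, then $z\le0$.
\end{lemma}

\begin{proof}
Let $\psi:=\sqrt{1+x^2}+(\|b\|_\infty+\nu+1)(t-s)$, so that $\Lop\psi>0$. If $z-\delta\psi$ were positive somewhere for some $\delta>0$, it would have a positive maximum with $t>s$. At that point $0\le\Lop(z-\delta\psi)<0$, which is absurd.
\end{proof}

\section{Parabolic and hyperbolic estimates}\label{sec.decay}

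Let $v$ be a bounded solution of \eqref{eq.an} with $a=1$ and $\nu>0$, and suppose that $v(0)-k\in L^1(\rr)$ for a constant $k$. By (P1), the primitive
\[
w(t,x):=\int_{-\infty}^x\big(v(t,y)-k\big)\,dy\qquad\text{satisfies}\qquad|w|\le\|v(0)-k\|_1 .
\]
Subtracting $k$ from \eqref{duhamel} and integrating in $x$, we see that $w$ is continuous up to $t=0$ and solves $w_t-\nu w_{xx}=F(k)-F(v)$. Thus, with $\Lop:=\partial_t+F'(v)\partial_x-\nu\partial_{xx}$,
\begin{equation}\label{Lw}
\Lop v=0,\qquad \Lop w=(v-k)F'(v)-F(v)+F(k).
\end{equation}
Recall also that $\Lop(\eta(g))=\eta'(g)\Lop g-\nu\eta''(g)g_x^2$. In particular $\Lop(\eta(v))\le0$ for convex $\eta$.

\begin{lemma}\label{lem.decay}
Let $\tilde u$ solve the equation in \eqref{eq} with datum $f\in L^\infty(\rr)$. Let $k>0$, and suppose that $M_k:=\int_\rr(|f|-k)_+\,dx<\infty$. Then, for all $t>0$,
\[
\|\tilde u(t)\|_\infty\le k+M_k\,t^{-1/2},\qquad \|\tilde u(t)\|_\infty\le C_q\big(k+(M_k/t)^{1/q}\big).
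\]
\end{lemma}

\begin{proof}
Let $v$ be the solution with datum $\max\{|f|,k\}$. Since $F$ is odd, (P1) gives $|\tilde u|\le v$, $v\ge k$ and $0\le w\le M_k$. By \eqref{Lw}, $\Lop w=(q-1)v^q-qkv^{q-1}+k^q$. The convexity of $F$ on $[0,\infty)$ and Young's inequality give, respectively,
\[
\Lop w\ge0,\qquad \Lop w\ge\eta(v):=\tfrac{q-1}2v^q-c_qk^q .
\]
Since $w_x=v-k$ and $\nu=1$, it follows that
\begin{align*}
\Lop\big(t(v-k)^2+\tfrac12(M_k-w)^2\big)&\le(v-k)^2-(M_k-w)\Lop w-w_x^2\le0,\\
\Lop\big(t\,\eta(v)-w\big)&\le\eta(v)-\Lop w\le0 .
\end{align*}
By Lemma~\ref{lem.mp}, $t(v-k)^2\le\frac12M_k^2$ and $t\,\eta(v)\le w\le M_k$. These are the two estimates.
\end{proof}

\begin{cor}\label{cor.decay}
Let $\tilde u$ and $f$ be as in Lemma~\ref{lem.decay}. With $C=C(q,\gamma,\kappa)$, the following hold.
\begin{enumerate}
\item[(i)] If $\gamma<1$ and $|f|\le\kappa|x|^{-\gamma}$, then $\|\tilde u(t)\|_\infty\le C\min\{t^{-\gamma/2},t^{-\alpha}\}$ for $t>0$.
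\item[(ii)] If $\gamma\le1$ and $|f|\le\kappa(1+|x|)^{-\gamma}$, then $\|\tilde u(t)\|_\infty\le Ch(t)$ for $t\ge0$.
\end{enumerate}
\end{cor}

\begin{proof}
In (i) we have $M_k\le Ck^{1-1/\gamma}$. Take $k=t^{-\gamma/2}$ in the first estimate and $k=t^{-\alpha}$ in the second. In (ii), the bound $|\tilde u|\le\kappa$ settles $t\le1$. For $t\ge1$, use (i) if $\gamma<1$. If $\gamma=1$, take $k=1/t$, for which $M_k\le C\log(2+t)$.
\end{proof}

Part (ii) is the decay asserted in Theorems~\ref{thm.main} and~\ref{thm.log}.

\section{Stability and uniqueness for unbounded data}\label{sec.stab}

\begin{lemma}\label{lem.stab}
Let $v,\tilde v$ be solutions of \eqref{eq.an} with data $f,\tilde f\in L^1_\omega$. Suppose that $\rho(t):=\max\{\|v(t)\|_\infty,\|\tilde v(t)\|_\infty\}$ belongs to $L^q(0,t_0)$. Then
\[
\|v(t)-\tilde v(t)\|_\omega\le\exp\Big(2t+q\int_0^ta\,\rho(s)^{q-1}ds\Big)\,\|f-\tilde f\|_\omega
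\]
for a.e.\ $t\le t_0$, and for every $t\le t_0$ if $v$ and $\tilde v$ are continuous in $L^1_\omega$.
\end{lemma}

\begin{proof}
Let $d:=|v-\tilde v|$ and $\phi:=\omega\,\chi(\cdot/R)$, where $\chi\in C_c^\infty(\rr;[0,1])$ equals $1$ near $0$. We test (P2) with $\phi$ on $(\tau,t)$ and let $\tau\downarrow0$. Since $|F(v)-F(\tilde v)|\le q\rho^{q-1}d$, we get
\[
\int_\rr d(t)\,\phi\,dx\le\|f-\tilde f\|_\omega+\int_0^t\!\!\int_\rr\big(qa\rho^{q-1}|\phi'|+|\phi''|\big)\,d\;dx\,ds .
\]
For $R\ge1$ the last integrand is at most $C(\rho^q+\rho)\,\omega$, which is integrable. Letting $R\to\infty$,
\[
\|d(t)\|_\omega\le\|f-\tilde f\|_\omega+\int_0^t\big(qa\rho^{q-1}+2\big)\|d(s)\|_\omega\,ds<\infty ,
\]
and Gronwall's lemma applies.
\end{proof}

In cases (b) and (c) of Theorem~\ref{thm.main} we have $q\gamma\theta=q\alpha=1-(1-\gamma)\beta<1$. So \eqref{class} implies $\rho\in L^q(0,t_0)$, and Lemma~\ref{lem.stab} proves both uniqueness statements.

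\section{The far field}\label{sec.far}

\subsection{Proof of Theorem~\ref{thm.far}}
Let $\Lop:=\partial_t+b\,\partial_x-\partial_{xx}$ with $b:=F'(u)$. By Corollary~\ref{cor.decay}(ii) and \eqref{speed},
\[
\Lop u=0,\qquad |u|\le Ch,\qquad |b|+1/m\le Cm' .
\]
Besides these properties we only use \eqref{data} and the bound $|u(t)-G_t*u_0|\le C\sqrt t$, which follows from \eqref{duhamel}. All of this keeps its form under $u\mapsto-u$ and $x\mapsto-x$. It is therefore enough to show that, for $K$ large,
\[
u\le Z:=(k_++\eps)\,x^{-\gamma}+K\ell(t)m(t)\,x^{-\gamma-1}\qquad\text{for }t>0,\ x>0 .
\]

For $x\ge m(t)$ and $0<\mu\le2$ we have $|\Lop(x^{-\mu})|\le(2|b|+6/m)x^{-\mu-1}\le C_1m'x^{-\mu-1}$. Fix $\Lambda\ge\max\{1,2C_1\}$ so large that $u_0(y)\le(k_++\eps)y^{-\gamma}$ for a.e.\ $y\ge\Lambda m(0)/2$. Recall that $\ell\ge\log2$ and $\ell'\ge0$. If $K$ is large enough, then
\begin{align*}
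\Lop Z&\ge m'x^{-\gamma-1}\Big[K\ell\Big(1-\frac{C_1m}x\Big)-C_1(|k_+|+1)\Big]\ge0&&\text{for }x\ge\Lambda m(t),\\
Z&\ge\Big(\frac{K\ell}\Lambda-|k_+|\Big)x^{-\gamma}\ge\frac{K}{2\Lambda^{1+\gamma}}\,h\ge u&&\text{for }0<x\le\Lambda m(t).
\end{align*}
Let $z:=(u-Z)_+$ for $x>0$ and $z:=0$ for $x\le0$. This function is bounded and continuous in $Q$, it vanishes for $x\le\Lambda m(t)$, and $\Lop z\le0$ wherever $z>0$. Moreover, for $x\ge\Lambda m(0)$,
\[
\limsup_{(t,y)\to(0,x)}u(t,y)=\limsup_{(t,y)\to(0,x)}(G_t*u_0)(y)\le(k_++\eps)x^{-\gamma}\le Z(0,x).
\]
Lemma~\ref{lem.mp} gives $z=0$.\qed

\subsection{From local to global convergence}

\begin{lemma}\label{lem.global}
For large $T$, let $u_T$ be a bounded solution of \eqref{eq.an} with coefficients $a_T$ and $\nu_T>0$. Suppose that
\begin{enumerate}
\item[(i)] the $u_T$ are uniformly bounded in $[\frac12,1]\times\rr$, and $u_T(1)\to\Phi$ in $L^1_\loc(\rr)$ as $T\to\infty$;
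\item[(ii)] for each $\eps>0$ there is $R\ge1$ such that $|u_T(1)-\Phi|\le\eps|x|^{-\gamma}$ a.e.\ in $\{|x|\ge R\}$ for all large $T$.
\end{enumerate}
Then $u_T(1)\to\Phi$ in $L^{1/\gamma,\infty}(\rr)$ and in $L^p(\rr)$ for $1/\gamma<p<\infty$. If $\nu_T=1$, the convergence also holds in $L^\infty(\rr)$.
\end{lemma}

\begin{proof}
Each of these spaces contains $|x|^{-\gamma}\one_{\{|x|\ge1\}}$, so the region $|x|\ge R$ contributes at most $C\eps$. On $[-R,R]$, (i) gives convergence in $L^p$ for every finite $p$, and hence in $L^{1/\gamma,\infty}$. If $\nu_T=1$, we write \eqref{duhamel} starting from time $\frac12$ and use $\|\partial_xG_s(\cdot+y)-\partial_xG_s\|_1\le C|y|^{1/2}s^{-3/4}$. This shows that the $u_T(1)$ are uniformly H\"older continuous, so they converge uniformly on $[-R,R]$.
\end{proof}

\section{The case \texorpdfstring{$\gamma\in(0,1)$}{gamma<1}: proof of Theorem~\ref{thm.main}}\label{sec.main}

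For $T\ge1$ the function $u_T(t,x):=T^{\gamma\theta}u(Tt,T^\theta x)$ solves \eqref{eq.an} with
\[
a_T=T^{1-\theta/\beta},\qquad \nu_T=T^{1-2\theta}.
\]
As $T\to\infty$, $(a_T,\nu_T)$ tends to $(0,1)$, $(1,1)$ and $(1,0)$ in cases (a), (b) and (c), respectively. We call \eqref{eq.an} with these coefficients the \emph{limit equation}. Let $S_T(t)$ be the solution operator for the coefficients $(a_T,\nu_T)$, and let
\[
\mathcal B:=\{f\in L^\infty(\rr):|f|\le\kappa|x|^{-\gamma}\}\subset L^1_\omega .
\]
Then $u_T(0)\in\mathcal B$, and $u_T(0)\to U_0$ in $L^1_\omega$ by dominated convergence.

\subsection{Convergence in the inner region}
The set $\mathcal B$ is invariant under the scaling. Hence Corollary~\ref{cor.decay}(i) gives, for all $f\in\mathcal B$ and $T\ge1$,
\begin{equation}\label{unif}
\|S_T(t)f\|_\infty\le Ct^{-\gamma\theta},\qquad a_T\|S_T(t)f\|_\infty^{q-1}\le CT^{1-\theta}(Tt)^{\beta-1}\le Ct^{\beta-1}.
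\end{equation}
The last function is integrable at $t=0$. Fix $t_0>0$ and let $Y:=C([0,t_0];L^1_\omega)$. By Lemma~\ref{lem.stab},
\begin{equation}\label{lip}
\|S_Tf-S_T\tilde f\|_Y\le C(t_0)\,\|f-\tilde f\|_\omega\qquad\text{for all }f,\tilde f\in\mathcal B,\ T\ge1 .
\end{equation}

Choose $f_n\in\mathcal B\cap C_c^\infty(\rr)$ with $f_n\to U_0$ in $L^1_\omega$, by cutting off $U_0$ near $0$ and near infinity. For fixed $n$, as $T\to\infty$, $S_Tf_n$ converges in $Y$ to a solution $V_n$ of the limit equation. In case (a) this holds because $\|S_T(t)f_n-G_t*f_n\|_\infty\le Ca_T\sqrt t\,\|f_n\|_\infty^q$, by \eqref{duhamel}. In case (b) $S_T$ does not depend on $T$. In case (c) it follows from (P3) and $|S_Tf_n|\le\|f_n\|_\infty$. Therefore \eqref{lip} yields
\[
\limsup_{T\to\infty}\|u_T-V_n\|_Y\le C(t_0)\,\|U_0-f_n\|_\omega\xrightarrow[n\to\infty]{}0 .
\]
Thus $(u_T)$ and $(V_n)$ are Cauchy in $Y$ and have the same limit $U$. Since $t_0$ is arbitrary, $U\in C([0,\infty);L^1_\omega)$, and $U(0)=U_0$.

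By \eqref{unif}, the functions $V_n$ and $U$ are all bounded by $Ct^{-\gamma\theta}$. So $U$ satisfies \eqref{class}, and the limit equation, including the entropy inequalities in case (c), passes from $V_n$ to $U$. In case (a), $U(t)=\lim G_t*f_n=G_t*U_0$. In cases (b) and (c), uniqueness was shown in Section~\ref{sec.stab}. Finally, we let $T\to\infty$ in the identity $u_{\mu T}(t,x)=\mu^{\gamma\theta}u_T(\mu t,\mu^\theta x)$ and take $\mu=1/t$. This gives $U(t,x)=t^{-\gamma\theta}U(1,xt^{-\theta})$.

\subsection{Convergence on the whole line}
For $T\ge1$, \eqref{far} gives
\[
|u_T(1,x)-U_0(x)|\le\eps|x|^{-\gamma}+2K_\eps|x|^{-\gamma-1},
\]
and the limit $U(1)$ obeys the same bound. Hence $|u_T(1)-U(1)|\le3\eps|x|^{-\gamma}$ for $|x|\ge4K_\eps/\eps$. Lemma~\ref{lem.global} applies with $\Phi=U(1)$, and $\nu_T=1$ when $q\ge1+1/\gamma$. Since
\[
u_T(1,x)-U(1,x)=T^{\gamma\theta}(u-U)(T,T^\theta x),
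\]
its conclusion is the convergence claimed in Theorem~\ref{thm.main}.\qed

\section{The case \texorpdfstring{$\gamma=1$}{gamma=1}: proof of Theorem~\ref{thm.log}}\label{sec.log}

\subsection{Concentrated data and the \texorpdfstring{$N$}{N}-wave}

\begin{proposition}\label{prop.nwave}
Let $f_j\in L^\infty(\rr)$ be supported in $[-\delta_j,\delta_j]$, where $\delta_j\to0$. Suppose that $\|f_j\|_1\le A$ for some $A>0$, and that $\int f_j\to M$. Let $v_j$ be the bounded solution of \eqref{eq.an} with $a=1$, viscosity $\nu_j>0$ and datum $f_j$. If $\nu_j\to0$, then $v_j(1)\to U_M(1)$ in $L^1_\loc(\rr)$.
\end{proposition}

\begin{proof}
The primitives $w_j:=\int_{-\infty}^xv_j$ satisfy $|w_j|\le A$ and
\begin{equation}\label{hj}
w_t+F(w_x)=\nu_jw_{xx},
\end{equation}
and so do the functions $-w_j$. Bounded sub- and supersolutions of \eqref{hj} with bounded gradient can be compared, by Lemma~\ref{lem.mp} applied to their difference. Below, $o(1)$ denotes a quantity that tends to $0$ as $j\to\infty$, uniformly in $x$, all other parameters being fixed.

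\smallskip\noindent\emph{Step 1: gradient bounds.} For $0\le s<t$ we claim that
\begin{equation}\label{grad}
\begin{aligned}
(q-1)(t-s)\,(v_j(t))_+^q&\le w_j(t)-\inf w_j(s),\\
(q-1)(t-s)\,(v_j(t))_-^q&\le\sup w_j(s)-w_j(t).
\end{aligned}
\end{equation}
(This is a one-sided form of the estimate of \cite{BL}.) Let $z$ be the left-hand side of the first inequality minus its right-hand side. The right-hand side is nonnegative, by comparison with a constant, so $v_j>0$ wherever $z>0$. At such points \eqref{Lw} with $k=0$ gives $\Lop w_j=(q-1)v_j^q$, and hence $\Lop z\le0$. By Lemma~\ref{lem.mp}, $z\le0$. The second inequality is the first one for $-w_j$. In particular
\[
|v_j(t)|\le Kt^{-1/q},\qquad K:=\big(2A/(q-1)\big)^{1/q}.
\]

\smallskip\noindent\emph{Step 2: comparison with ramps.} Let $\varphi$ be bounded and Lipschitz, with $0\le\varphi'\le p$, and let $\varphi_j(t):=G_{\nu_jt}*\varphi=\varphi+o(1)$. Since $0\le F(\partial_x\varphi_j)\le p^{q-1}\partial_x\varphi_j$, the function $\varphi_j(t,x)$ is a supersolution of \eqref{hj} and $\varphi_j(t,x-p^{q-1}t)$ is a subsolution. Hence, for $0\le s<t$,
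\begin{align}
\pm w_j(0)\le\varphi\quad&\Longrightarrow\quad\pm w_j(t)\le\varphi+o(1),\label{up}\\
w_j(s)\ge\varphi-o(1)\quad&\Longrightarrow\quad w_j(t,x)\ge\varphi\big(x-p^{q-1}(t-s)\big)-o(1).\label{down}
\end{align}

Let $r>0$. We apply \eqref{up} to a ramp that rises from $0$ to $A$ on $[-r,-r/2]$, and find $|w_j(t,x)|\le o(1)$ for $x\le-r$. Since $|\partial_xw_j|\le Kt^{-1/q}$ and $r$ is arbitrary,
\begin{equation}\label{left}
|w_j(t,x)|\le Kt^{-1/q}x_++o(1).
\end{equation}

Now set
\[
B:=\inf_{t>0}\ \liminf_{j\to\infty}\ \inf_{x\in\rr}w_j(t,x)\in[-A,0],
\]
and fix $p,t,r>0$. We apply \eqref{down}, from time $0$, to a ramp that rises from $-A$ to $M$ on $[r/4,r/2]$. It shows that, for some small $s\in(0,t)$, $w_j(s,x)\ge M-o(1)$ when $x\ge r$. By the definition of $B$, then, $w_j(s,x)\ge\min\{M,B+p(x-r)_+\}-o(1)$ for all $x$. We apply \eqref{down} again, from time $s$. Since $r$ is arbitrary,
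\begin{equation}\label{right}
w_j(t,x)\ge\min\{M,\ B+px-p^qt\}-o(1)\qquad\text{for all }p,t>0 .
\end{equation}

\smallskip\noindent\emph{Step 3: $B\ge\min\{0,M\}$.} Suppose not. Let $\xi:=|B|/(2K)$, and choose $\sigma>0$ so small that $\sigma\xi-\sigma^q>0$. We use \eqref{left} for $x\le\xi t^{1/q}$, and \eqref{right} with $p=\sigma t^{-1/q}$ for $x\ge\xi t^{1/q}$. This gives, for every $t>0$,
\[
w_j(t,x)\ge\min\{B/2,\ M,\ B+\sigma\xi-\sigma^q\}-o(1).
\]
The minimum is larger than $B$ and does not depend on $t$, which contradicts the definition of $B$.

\smallskip\noindent\emph{Step 4: conclusion.} By symmetry we may assume $M\ge0$. Step 3, applied to $w_j$ and to $-w_j$, shows that $B=0$ and that $-o(1)\le w_j(s)\le M+o(1)$ for every $s>0$. We insert this in \eqref{grad} with $t=1$. Since $s$ can be taken arbitrarily small and $|v_j(1)|\le K$,
\begin{equation}\label{sharp}
(q-1)(v_j(1))_+^q\le w_j(1)+o(1),\qquad (q-1)(v_j(1))_-^q\le M-w_j(1)+o(1).
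\end{equation}
Let
\[
N(x):=\sup_{p>0}(px-p^q)=(q-1)(x_+/q)^{\frac q{q-1}} .
\]
By \eqref{right}, $\liminf_jw_j(1,x)\ge\min\{M,N(x)\}$. For $\eps>0$ and $j$ large, the first inequality in \eqref{sharp} gives $\partial_x(w_j(1)+\eps)^{1-1/q}\le(q-1)^{1-1/q}/q$. Integrating from $0$ and using \eqref{left}, we get $\limsup_jw_j(1,x)\le N(x)$. Hence $w_j(1)$ converges pointwise to $\min\{M,N\}$, which is the primitive of $U_M(1)$.

It follows that the uniformly bounded functions $g_j:=v_j(1)-U_M(1)$ satisfy $\int_Ig_j\to0$ on every bounded interval $I$. Let $x_*\ge0$ be such that $N(x_*)=M$. By \eqref{sharp}, $(g_j)_+\to0$ pointwise on $(-\infty,x_*)$, where $(N/(q-1))^{1/q}=U_M(1)$, and $(g_j)_-\to0$ pointwise on $(x_*,\infty)$. Since $|g_j|=2(g_j)_+-g_j=2(g_j)_-+g_j$, dominated convergence gives $g_j\to0$ in $L^1_\loc(\rr)$.
\end{proof}

\subsection{Convergence in the inner region}
Now $\theta=\max\{\frac12,\frac1q\}$. For large $T$, let $\lambda:=T^{1/2}$ if $q>2$ and $\lambda:=T^{1/q}(\log T)^{(q-1)/q}$ if $q\le2$. Then $\lambda\sim m(T)$ and $\log\lambda\sim\theta\log T$. The function
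\[
u_T(t,x):=\frac\lambda{\log T}\,u(Tt,\lambda x)
\]
solves \eqref{eq.an} with $a_T=T\lambda^{-q}(\log T)^{q-1}$ and $\nu_T=T\lambda^{-2}$. Thus $a_T\to0$ and $\nu_T=1$ if $q>2$, while $a_T=1$ and $\nu_T\to0$ if $q\le2$.

Let $\delta:=1/\log T$, and let $v_T$ solve the same equation with datum $f_T:=u_T(0)\one_{\{|x|<\delta\}}$. We have $|u_T(0,x)|\le\kappa/((\lambda^{-1}+|x|)\log T)$, and $\int_{-R}^Ru_0=(k_++k_-+o(1))\log R$ as $R\to\infty$. Hence
\[
\|f_T\|_1\le C,\qquad \int_\rr f_T\,dx\to M,\qquad \|u_T(0)-f_T\|_\omega\le C\,\frac{\log\log T}{\log T}\to0 .
\]
Both $u_T$ and $v_T$ are rescalings of solutions covered by Corollary~\ref{cor.decay}(ii). So $\rho(t):=\max\{\|u_T(t)\|_\infty,\|v_T(t)\|_\infty\}$ satisfies
\begin{equation}\label{rho}
\rho(t)\le\frac{C\lambda}{\log T}\,h(Tt),\qquad a_T\,\rho(t)^{q-1}\le\frac{CT}\lambda\,h(Tt)^{q-1}.
\end{equation}
By \eqref{speed}, $\int_0^1a_T\rho^{q-1}dt\le Cm(T)/\lambda\le C$, and Lemma~\ref{lem.stab} gives $\|u_T(1)-v_T(1)\|_\omega\to0$.

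If $q\le2$, Proposition~\ref{prop.nwave} shows that $v_T(1)\to\Phi:=U_M(1)$ in $L^1_\loc(\rr)$. If $q>2$, then $h(t)^{q-1}\le Ct^{-\mu}$ for some $\mu\in(\frac12,1)$. By \eqref{duhamel}, \eqref{rho} and $\|v_T(s)\|_1\le C$,
\[
\|v_T(1)-G_1*f_T\|_1\le CT^{\frac12-\mu}\int_0^1(1-s)^{-\frac12}s^{-\mu}\,ds\to0 ,
\]
and $G_1*f_T\to\Phi:=MG_1$ in $L^1(\rr)$. In both cases $u_T(1)\to\Phi$ in $L^1_\loc(\rr)$.

\subsection{Convergence on the whole line}
By \eqref{rho}, the $u_T$ are uniformly bounded in $[\frac12,1]\times\rr$. By \eqref{far} with $\eps=1$, and since $|\Phi|\le Cx^{-2}$,
\[
|u_T(1,x)-\Phi(x)|\le\frac C{|x|\log T}+\frac C{x^2}.
\]
So Lemma~\ref{lem.global} applies. The explicit formulas for $G_t$ and $U_M$ give $\mathcal U(T,x)=\lambda^{-1}\log T\;\Phi(x/\lambda)$. Therefore
\begin{align*}
\|u(T)-\mathcal U(T)\|_{L^{1,\infty}}&=\log T\;\|u_T(1)-\Phi\|_{L^{1,\infty}}=o(\log T),\\
\|u(T)-\mathcal U(T)\|_p&=\lambda^{\frac1p-1}\log T\;\|u_T(1)-\Phi\|_p=o\big(\lambda^{\frac1p-1}\log T\big),
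\end{align*}
for $1<p<\infty$, and also for $p=\infty$ if $q>2$. Substituting the value of $\lambda$ gives the rates of Theorem~\ref{thm.log}.\qed

\begin{thebibliography}{99}

\bibitem{BBS}
M.~Bank, M.~Ben-Artzi, and M.~E. Schonbek.
Viscous conservation laws in 1D with measure initial data.
arXiv:1907.02807, 2019.

\bibitem{BBL}
S.~Benachour, M.~Ben-Artzi, and P.~Lauren\c{c}ot.
Sharp decay estimates and vanishing viscosity for diffusive Hamilton--Jacobi equations.
arXiv:0811.1435, 2008.

\bibitem{BL}
S.~Benachour and P.~Lauren\c{c}ot.
Global solutions to viscous Hamilton--Jacobi equations with irregular initial data.
\emph{Comm. Partial Differential Equations}, 24:1999--2021, 1999.

\bibitem{DIQ}
N.~De Nitti, L.~I. Ignat, and F.~Quir\'os.
Convection--diffusion equations with non-integrable initial data.
arXiv:2611.22679, 2026.

\bibitem{EVZ}
M.~Escobedo, J.~L. V\'azquez, and E.~Zuazua.
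Asymptotic behaviour and source-type solutions for a diffusion-convection equation.
\emph{Arch. Rational Mech. Anal.}, 124:43--65, 1993.

\bibitem{EZ}
M.~Escobedo and E.~Zuazua.
Large time behavior for convection-diffusion equations in $\mathbf R^N$.
\emph{J. Funct. Anal.}, 100:119--161, 1991.

\bibitem{GMP1}
T.-E. Ghoul, N.~Masmoudi, and E.~Pacherie.
Nonlinear enhanced dissipation in viscous Burgers-type equations.
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire}, 42:755--805, 2025.

\bibitem{GMP2}
T.-E. Ghoul, N.~Masmoudi, and E.~Pacherie.
Nonlinear enhanced dissipation in viscous Burgers type equations II.
\emph{Comm. Partial Differential Equations}, 48:1286--1322, 2023.

\bibitem{GGK}
B.~H. Gilding, M.~Guedda, and R.~Kersner.
The Cauchy problem for $u_t=\Delta u+|\nabla u|^q$.
\emph{J. Math. Anal. Appl.}, 284:733--755, 2003.

\bibitem{GR}
E.~Godlewski and P.-A. Raviart.
\emph{Hyperbolic systems of conservation laws}.
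Ellipses, Paris, 1991.

\bibitem{Kr}
S.~N. Kru\v{z}kov.
First order quasilinear equations with several independent variables.
\emph{Mat. Sb. (N.S.)}, 81(123):228--255, 1970.

\bibitem{LSU}
O.~A. Lady\v{z}enskaja, V.~A. Solonnikov, and N.~N. Ural'ceva.
\emph{Linear and quasilinear equations of parabolic type}.
Amer. Math. Soc., Providence, RI, 1968.

\bibitem{Lions}
P.-L. Lions.
Regularizing effects for first-order Hamilton--Jacobi equations.
\emph{Applicable Anal.}, 20:283--307, 1985.

\bibitem{LP}
T.-P. Liu and M.~Pierre.
Source-solutions and asymptotic behavior in conservation laws.
\emph{J. Differential Equations}, 51:419--441, 1984.

\bibitem{Va}
J.~L. V\'azquez.
Asymptotic behaviour for the porous medium equation posed in the whole space.
\emph{J. Evol. Equ.}, 3:67--118, 2003.

\bibitem{ZPKC}
X.~Zheng, D.~Pilarczyk, G.~Karch, and M.~Cannone.
Large self-similar solutions of a convection--diffusion equation.
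arXiv:2610.07259, 2026.

\end{thebibliography}

\end{document}
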